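\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inv}{Inv}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Generalized Wachs permutations, normalizers and Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Coxeter system $(W,S)$ and $I\subseteq S$ we study the Bruhat order on the elements that conjugate $W_I$ to a standard parabolic subgroup. Wachs and signed Wachs permutations are special cases. If $I$ is conjugate to no other subset of $S$, we show that this poset is graded and that each of its open intervals is contractible or a homotopy sphere. For the symmetric and hyperoctahedral groups we find all $I$ for which the poset is graded, and prove the same topological statement for them. For general $I$ the M\"obius function is unbounded. In particular we prove the conjectures of Brenti and Sentinelli on Wachs permutations.
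\end{abstract}

\section{Introduction}

A Wachs permutation is a permutation in which the letters $2i-1$ and $2i$ are adjacent for every $i$. These permutations, and their signed analogues, come from the study of signed enumerators \cite{Wachs,BS0}. Brenti and Sentinelli \cite[Theorems 3.9 and 4.10]{BS} proved that the sets $\W(S_n)$ and $\W(B_n)$ of Wachs and signed Wachs permutations are graded under Bruhat order. They also computed the M\"obius function of lower intervals, and conjectured that it takes only the values $0,1,-1$ on all intervals. We know of no later progress on these questions.

In this work we consider, for any Coxeter system $(W,S)$ and any $I\subseteq S$, the poset
\[
\W(W,I):=\{w\in W: w^{-1}W_Iw=W_J \text{ for some } J\subseteq S\}.
\]
The posets of \cite{BS} are obtained in types $A$ and $B$ by taking $I=\{s_1,s_3,\ldots\}$. One might hope that $\W(W,I)$ is always graded, with M\"obius function in $\{0,1,-1\}$. We show that both statements fail in general, and that both hold in every Coxeter group when $I$ is conjugate to no other subset of $S$. In that case $\W(W,I)$ is the normalizer of $W_I$. In types $A$ and $B$ we determine exactly when $\W(W,I)$ is graded. In all these graded cases every open interval is contractible or a homotopy sphere.

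Our arguments rely on several earlier results. The structure of normalizers of parabolic subgroups is due to Lusztig, Howlett, Deodhar, and Brink and Howlett \cite{Lus,How,Deo,BH}; see \cite{DG} for recent work on the associated weak orders. We also use the theorem of Oh and Richmond on Bruhat intervals and parabolic cosets \cite{OR} (see also \cite{Mar}), and the generalized quotients of Bj\"orner and Wachs \cite{BW}. The main new ingredient is that the maximal elements provided by \cite{OR} compose under the Demazure product.

The paper is arranged as follows. After some preliminaries, in \S 3 we use this composition law to describe cover relations and the homotopy type of intervals (Proposition \ref{covers} and Theorem \ref{homotopy}). In \S 4 we treat normalizers in arbitrary Coxeter groups (Theorem \ref{mainN}). In \S 5 we classify the graded cases in type $A$ (Theorem \ref{mainA}) and show that the M\"obius function is unbounded in general (Proposition \ref{unbounded}). In \S 6 we classify the graded cases in type $B$ (Theorem \ref{mainB}) and deduce Conjectures 6.1 and 6.2 of \cite{BS}, with an explicit formula (Corollary \ref{wachs}). In \S 7 we settle the other three questions of \cite[\S 6]{BS}, and in \S 8 we state what remains open.

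\section{Preliminaries}

We write $t_+:=\max(t,0)$. Topological statements about a poset refer to its order complex, and the empty set is the sphere of dimension $-1$. We call a poset \emph{spherical} if each of its open intervals is contractible or homotopy equivalent to a sphere. Since $\mu(u,v)$ is the reduced Euler characteristic of $(u,v)$, the M\"obius function of a spherical poset has values in $\{0,1,-1\}$. We use two standard facts.
\begin{itemize}
\item[(T1)] If $f:P\to P$ is order preserving and $f(p)\geq p$ for all $p$, or $f(p)\leq p$ for all $p$, then $P\simeq f(P)$ \cite[\S 10]{Bj}.
\item[(T2)] If $p<p'$ and $q<q'$, then the open interval from $(p,q)$ to $(p',q')$ in a product of posets is homeomorphic to the suspension of the join of the open intervals $(p,p')$ and $(q,q')$ \cite{Wal}. So a product of spherical posets is spherical.
\end{itemize}

Let $(W,S)$ be a Coxeter system with $S$ finite; our general reference is \cite{BB}. Subsets of $W$ carry the induced Bruhat order. For $K\subseteq S$ we denote by ${}^KW$ the set of shortest elements of the cosets $W_Kw$. The projection $W\to{}^KW$ is order preserving. An open Bruhat interval $(u,v)$ is a sphere of dimension $\ell(v)-\ell(u)-2$, and the weak order is spherical \cite[Theorems 2.7.7 and 3.2.7]{BB}.

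A product $gh$ is \emph{reduced} if $\ell(gh)=\ell(g)+\ell(h)$. The \emph{Demazure product} $*$ is the associative product on $W$ with $w*s=\max(w,ws)$ and $s*w=\max(w,sw)$ for $s\in S$. The following are standard consequences of the lifting property (see, e.g., \cite{He}).
\begin{itemize}
\item[(D1)] The product $*$ is order preserving in each variable, and $g*h=gh$ if $gh$ is reduced. In general $g*h=g'h=gh'$, where $g'\leq g$, $h'\leq h$ and both products are reduced.
\item[(D2)] There is an element $g\backslash w$ such that $w\leq g*d$ if and only if $g\backslash w\leq d$. It is found by reading a reduced word of $g$ from left to right and replacing $w$ by $\min(w,sw)$ at each letter $s$. If $gd$ is reduced then $g\backslash(gd)=d$. Symmetrically, $w\leq d*g$ if and only if $w/g\leq d$.
\item[(D3)] If $g,\sigma\in W_K$ and $x\in{}^KW$ then $g\backslash(\sigma x)=(g\backslash\sigma)x$.
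\item[(D4)] Let $g|_I$ be the Demazure product of the letters from $I$ in a reduced word of $g$. It is the largest element of $W_I$ below $g$. We have $(g*h)|_I=g|_I*h|_I$, and $g\backslash\sigma=(g|_I)\backslash\sigma$ for $\sigma\in W_I$.
\end{itemize}

For $\gamma\in W_I$ let $Q_\gamma:=\{\pi\in W_I:\pi\gamma\text{ is reduced}\}$. By (D1) and (D2), $\pi^\circ:=(\pi*\gamma)/\gamma$ is the largest element of $Q_\gamma$ below $\pi\in W_I$, and $\pi^\circ\gamma=\pi*\gamma$. It follows that $\pi/\gamma\in Q_\gamma$. The set $Q_\gamma$ is a generalized quotient of $W_I$, so the next result is contained in \cite[\S 3]{BW}.

\begin{thm}\label{genquot}
Let $\pi<\pi'$ in $Q_\gamma$. The open interval $(\pi,\pi')$ of $Q_\gamma$ is a sphere of dimension $\ell(\pi')-\ell(\pi)-2$ if $Q_\gamma$ contains the whole Bruhat interval $[\pi,\pi']$, and is contractible otherwise.
\end{thm}

Let $\Phi$ be the root system of $W$, with simple roots $\Pi=\{\alpha_s:s\in S\}$, and let $\Phi_I$, $\Pi_I$ be those of $W_I$. We set
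\[
X_I:=\{x\in W:x^{-1}\Pi_I\subseteq\Pi\}\subseteq{}^IW .
\]
If $x\in{}^IW$ and $x^{-1}W_Ix=W_J$, then $x^{-1}\Phi_I^+=\Phi_J^+$, so $x^{-1}\Pi_I=\Pi_J$. Hence $\W(W,I)=W_IX_I$.

For $w\in S_n$ let $r_w(p,q):=|\{i\leq p:w(i)\leq q\}|$. Then $u\leq v$ if and only if $r_u\geq r_v$ \cite[Theorem 2.1.5]{BB}. Thus, going up in Bruhat order, the first letter and the position of $1$ weakly increase, while the last letter and the position of $n$ weakly decrease. Also, a prefix or suffix common to $u$ and $v$ is shared by all elements of $[u,v]$.

\section{Parabolic cosets and Bruhat order}

Let $x\leq y$ in ${}^IW$. By \cite[Theorem 2.1]{OR} the set $\{\sigma\in W_I:\sigma x\leq y\}$ has a maximum, which we denote by $\gamma(x,y)$. Note that $\gamma(x,x)=e$. By (D2), reduced products can be cancelled, so
\begin{equation}\label{cancel}
\gamma(xz,yz)=\gamma(x,y)\qquad\text{if } I\subseteq K,\ x,y\in W_K,\ z\in{}^KW .
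\end{equation}

\begin{lem}\label{order}
Let $\sigma,\tau\in W_I$ and $x,y\in{}^IW$. Then $\sigma x\leq\tau y$ if and only if $x\leq y$ and $\sigma\leq\tau*\gamma(x,y)$.
\end{lem}
\begin{proof}
We have $\tau y=\tau*y$. By (D2) and (D3), $\sigma x\leq\tau y$ is equivalent to $(\tau\backslash\sigma)x\leq y$. This means that $x\leq y$ and $\tau\backslash\sigma\leq\gamma(x,y)$.
\end{proof}

By transitivity, $\gamma(x,z)\geq\gamma(y,z)*\gamma(x,y)$ whenever $x\leq y\leq z$. We call a set $Y$ with $e\in Y\subseteq X_I$ \emph{multiplicative} if
\[
\gamma(x,z)=\gamma(y,z)*\gamma(x,y)\qquad\text{for all }x\leq y\leq z\text{ in }Y .
\]
The \emph{weight} of a cover $x\lhd y$ of $Y$ is $1+\ell(\gamma(x,y))$.

\begin{pro}\label{covers}
Let $Y$ be multiplicative. Then $\sigma x\lhd\tau y$ in $W_IY$ if and only if either
\begin{enumerate}
\item $x=y$ and $\sigma\lhd\tau$, or
\item $x\lhd y$ in $Y$ and $\sigma=\tau\gamma(x,y)$, this product being reduced.
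\end{enumerate}
Hence $W_IY$ is graded if and only if there is a function $L:Y\to\mathbb Z$, with $L(e)=0$, which increases along each cover of $Y$ by its weight. In this case the rank of $\sigma x$ is $\ell(\sigma)+L(x)$, and for $x<y$ in $Y$ we have
\begin{equation}\label{tight}
L(y)-L(x)=1+\ell(\gamma(x,y))\iff x\lhd y .
\end{equation}
\end{pro}
\begin{proof}
The case $x=y$ is clear. Let $x<y$, $\gamma:=\gamma(x,y)$ and $\sigma x<\tau y$. Then
\[
\sigma x\leq(\tau*\gamma)x<\tau^\circ y\leq\tau y,
\]
so a cover requires $\tau\in Q_\gamma$ and $\sigma=\tau\gamma$. It also requires $x\lhd y$, since for $x<z<y$ the element $(\tau*\gamma(z,y))z$ lies strictly in between.

Conversely, assume 2. An element of $[\sigma x,\tau y]$ has the form $\pi x$ or $\pi y$. In the first case $\sigma\leq\pi\leq\tau*\gamma=\sigma$. In the second case $\pi\leq\tau$ and $\tau=\sigma/\gamma\leq\pi$. So we have a cover.

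The remaining statements follow, because $\gamma x\lhd y$ if and only if $x\lhd y$.
\end{proof}

Let $u=\sigma x\leq v=\tau y$ and $\gamma:=\gamma(x,y)$. We say that the pair $u,v$ is \emph{full} if $\sigma\gamma^{-1}\leq\tau$ and the Bruhat interval $[\sigma\gamma^{-1},\tau]$ is contained in $Q_\gamma$. We then put $d(u,v):=\ell(\tau)-\ell(\sigma\gamma^{-1})$. If $x=y$ the pair is full and $[u,v]$ is isomorphic to the Bruhat interval $[\sigma,\tau]$. The main result of this section describes all other intervals.

\begin{thm}\label{homotopy}
Let $Y$ be multiplicative, and let $u=\sigma x<v=\tau y$ in $W_IY$, with $x<y$. If the pair $u,v$ is full, then $(u,v)$ is homotopy equivalent to the $d(u,v)$-fold suspension of the open interval $(x,y)$ of $Y$. Otherwise $(u,v)$ is contractible. In particular, if $Y$ is spherical then so is $W_IY$.
\end{thm}
\begin{proof}
Put $\gamma:=\gamma(x,y)$, $\sigma_0:=\sigma/\gamma$, and $\gamma_z:=\gamma(z,y)$ for $z\in[x,y]$. Give
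\[
R:=\{(\pi,z): z\in[x,y],\ \pi\in Q_{\gamma_z},\ \sigma_0\leq\pi\leq\tau\}
\]
the product order. Its minimum is $(\sigma_0,x)$ and its maximum is $(\tau,y)$. Define
\[
\phi:R\to[u,v],\ \ \phi(\pi,z):=\pi\gamma_z z,\qquad
\psi:[u,v]\to R,\ \ \psi(\pi z):=(\pi/\gamma_z,z).
\]
These maps are well defined by Lemma \ref{order} and the equality $\gamma=\gamma_z*\gamma(x,z)$. Moreover $\pi z\leq\phi(\pi',z')$ if and only if $z\leq z'$ and
\[
\pi\leq\pi'*\gamma_{z'}*\gamma(z,z')=\pi'*\gamma_z,
\]
that is, if and only if $\psi(\pi z)\leq(\pi',z')$. Also $\psi\phi$ is the identity. Hence $\phi$ is an order embedding and $\phi\psi$ is a closure operator on $[u,v]$.

Since $\gamma_y=e$, the only element that $\phi\psi$ sends to $v$ is $v$. So (T1) gives $(u,v)\simeq\phi(R)\setminus\{u,v\}$. If $\sigma\gamma^{-1}\notin Q_\gamma$, then $\phi(\sigma_0,x)\neq u$ is the minimum of this poset, which is therefore contractible. Assume from now on that $\sigma\gamma^{-1}\in Q_\gamma$. Then $\sigma_0=\sigma\gamma^{-1}$ and $(u,v)\simeq R':=R\setminus\{(\sigma_0,x),(\tau,y)\}$.

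By (D1), $\gamma=\gamma_zh$ for some $h$, with a reduced product. So $Q_\gamma\subseteq Q_{\gamma_z}$. Let $\pi^\circ$ be the largest element of $Q_\gamma$ below $\pi$. Then $(\pi,z)\mapsto(\pi^\circ,z)$ is an order preserving map $R\to R$ that moves every element weakly down. It sends $(\pi,z)$ to $(\sigma_0,x)$ only if $z=x$, and in that case $\pi^\circ=\pi$. So it maps $R'$ to itself, and (T1) gives
\[
(u,v)\simeq\big(([\sigma_0,\tau]\cap Q_\gamma)\times[x,y]\big)\setminus\{(\sigma_0,x),(\tau,y)\}.
\]
If $\tau\notin Q_\gamma$, this poset has the maximum $(\tau^\circ,y)$. If $\tau\in Q_\gamma$, it is an open interval of $Q_\gamma\times Y$, and the result follows from (T2) and Theorem \ref{genquot}.
\end{proof}

\section{Normalizers and Bruhat order}

In this section $(W,S)$ is arbitrary and $I$ is \emph{self-opposed}, meaning that $w^{-1}Iw\subseteq S$ implies $w^{-1}Iw=I$. Examples are the sets $I$ that define $\W(S_{2m})$ and $\W(B_{2m})$, the subset of type $D_4$ in $E_6$, $E_7$ or $E_8$, and every subset of a Coxeter system with no odd labels. The group $W_I$ may be infinite. Under this hypothesis $X_I$ is the group $N:=\{x\in W:x\Pi_I=\Pi_I\}$, and $\W(W,I)=W_IN$ is the normalizer of $W_I$.

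\begin{lem}\label{unique}
Let $J\subseteq K\subseteq S$. At most one $w\in W_K$ is such that $w\alpha_s$ is simple for all $s\in J$ and negative for all $s\in K\setminus J$.
\end{lem}
\begin{proof}
Such a $w$ keeps $\Phi_J^+$ positive. For $s\in K\setminus J$, the root $w\alpha_s$ has a negative coefficient at some simple root outside $w\Pi_J$. Hence so does $w\beta$, for every $\beta\in\Phi_K^+\setminus\Phi_J$. Thus the inversion set of $w$ is determined.
\end{proof}

The next lemma is known (see \cite[\S 5]{Lus} and \cite{How,Deo,BH}). We include a short proof.

\begin{lem}\label{relative}
Let $r\in S\setminus I$ and $K:=I\cup\{r\}$. The group $N\cap W_K$ has at most one nontrivial element, denoted by $\nu_r$ if it exists. Every $x\in N$ either lies in $P_r:=N\cap{}^KW$ or equals $\nu_rx'$ with $x'\in P_r$. The elements $\nu_r$ are Coxeter generators of $N$. If $\ell_N$ is the corresponding length, then $P_r=\{x\in N:\ell_N(\nu_rx)>\ell_N(x)\}$.
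\end{lem}
\begin{proof}
The first statement follows from Lemma \ref{unique}. Write $x=\nu x'$ with $\nu\in W_K$ and $x'\in{}^KW$, and let $s\in I$. Then $\nu^{-1}\alpha_s\in\Phi_K^+$, and $x'^{-1}$ sends this root to a simple root. But $x'^{-1}\Pi_K$ consists of linearly independent positive roots, and a simple root is not a positive combination of two or more such roots. So $\nu^{-1}\alpha_s$ is simple. Hence $\nu\in X_I=N$ and $x'\in N$. By induction on length, the involutions $\nu_r$ generate $N$.

We have $e\in P_r$ and $P_r\cap\nu_rP_r=\varnothing$. By \cite[Ch.~IV, \S 1.7, Proposition 6]{Bou}, the last two statements follow once we check that $x\in P_r$ and $x\nu_t\notin P_r$ imply $\nu_rx=x\nu_t$. In this situation $\nu_t$ makes the positive root $x^{-1}\alpha_r$ negative, so $x^{-1}\alpha_r\in\Phi_{I\cup\{t\}}$. Hence $x^{-1}\nu_rx$ is a nontrivial element of $N\cap W_{I\cup\{t\}}$, and equals $\nu_t$.
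\end{proof}

Put $\gamma_r:=\nu_r|_I$, and let $\theta_r$ be the involutive automorphism $\sigma\mapsto\nu_r\sigma\nu_r$ of $(W_I,I)$.

\begin{lem}\label{central}
We have $\gamma_r*\sigma=\theta_r(\sigma)*\gamma_r$ for all $\sigma\in W_I$, and $\theta_r(\gamma_r)=\gamma_r$.
\end{lem}
\begin{proof}
The products $\nu_r\sigma=\theta_r(\sigma)\nu_r$ are reduced, so the first equality follows from (D4). Since $\nu_r^{-1}=\nu_r$ we have $\gamma_r^{-1}=\gamma_r$. Let $J:=\{s\in I:\gamma_rs>\gamma_r\}$. For $s\in J$ the first equality gives $\gamma_rs=\theta_r(s)\gamma_r>\gamma_r$. So $\gamma_r\alpha_s$ is simple and, taking inverses, $\theta_r(s)\in J$. Therefore both $\gamma_r$ and $\theta_r(\gamma_r)$ satisfy the conditions of Lemma \ref{unique} for $J\subseteq I$.
\end{proof}

The first assertion of the next result parallels a known property of the fixed subgroups of diagram automorphisms \cite{Hul}.

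\begin{pro}\label{multN}
The order induced on $N$ is its Bruhat order as a Coxeter group, and $N$ is multiplicative.
\end{pro}
\begin{proof}
Fix $r$ such that $\nu:=\nu_r$ exists, and write $\theta:=\theta_r$. For $x\in N$ let $x'$ be the element of $\{x,\nu x\}$ that lies in $P_r$. Let $y\neq y'$, so that $y=\nu*y'$. By (D2)--(D4),
\[
\nu\backslash(\sigma x)=
\begin{cases}
(\gamma_r\backslash\sigma)\,x,&\text{if }x=x',\\
\theta(\sigma)\,x',&\text{if }x\neq x',
\end{cases}
\]
for $\sigma\in W_I$, and $\sigma x\leq y$ if and only if this element is at most $y'$. Taking $\sigma=e$ we see that $x\leq y$ if and only if $x'\leq y'$. This is the recursion that determines the Bruhat order of $N$. For general $\sigma$ we obtain
\begin{equation}\label{rec}
\gamma(x,y)=
\begin{cases}
\gamma_r*\gamma(x,y'),&\text{if }x=x',\\
\theta(\gamma(x',y')),&\text{if }x\neq x'.
\end{cases}
\end{equation}
In particular $\gamma(y',y)=\gamma_r$.

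We prove that $\gamma(x,z)=\gamma(y,z)*\gamma(x,y)$ for $x\leq y\leq z$ by induction on $\ell(z)$. The case $z=e$ is trivial. Otherwise choose $r$ with $z\neq z'$. Then $x'\leq y'\leq z'$, so the equality holds for this triple. If $x=x'$ and $y=y'$, we multiply it on the left by $\gamma_r$. If $x\neq x'$ and $y\neq y'$, we apply $\theta$ to it. If $x=x'$ and $y\neq y'$, then by \eqref{rec} and Lemma \ref{central}
\[
\gamma(x,z)=\gamma_r*\gamma(y',z')*\gamma(x,y')=\theta(\gamma(y',z'))*\gamma_r*\gamma(x,y')=\gamma(y,z)*\gamma(x,y).
\]
Finally let $x\neq x'$ and $y=y'$. Then $x'<x\leq y\leq z'$. Using Lemma \ref{central}, and the induction hypothesis twice, we get
\begin{align*}
\gamma(x,z)&=\theta(\gamma(x',z'))=\theta(\gamma(x,z')*\gamma_r)=\gamma_r*\gamma(x,z')\\
&=\gamma_r*\gamma(y,z')*\gamma(x,y)=\gamma(y,z)*\gamma(x,y).\qedhere
\end{align*}
\end{proof}

We are ready for the main result of this section.

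\begin{thm}\label{mainN}
Let $(W,S)$ be a Coxeter system and let $I\subseteq S$ be self-opposed. Then the normalizer $W_IN$ of $W_I$ is graded and spherical. If $\sigma\in W_I$ and $x=\nu_{r_1}\cdots\nu_{r_j}$ is a reduced expression in $N$, then the rank of $\sigma x$ is
\[
\ell(\sigma)+\sum_{i=1}^j\big(1+\ell(\gamma_{r_i})\big).
\]
For $u=\sigma x<v=\tau y$, the interval $(u,v)$ is homotopy equivalent to a sphere of dimension $d(u,v)+\ell_N(y)-\ell_N(x)-2$ if the pair $u,v$ is full, and is contractible otherwise.
\end{thm}
\begin{proof}
A cover of $N$ has the form $gh\lhd g\nu_rh$, with both products reduced in $N$. Repeated use of \eqref{rec} gives
\[
\gamma(gh,g\nu_rh)=g\,\gamma(h,\nu_rh)\,g^{-1}=g\gamma_rg^{-1}.
\]
Since conjugation by $g$ permutes $I$, the weight of this cover is $1+\ell(\gamma_r)$.

A braid relation of odd length in $N$ reads $\nu_rg=g\nu_t$. Computing the weight of $g\lhd\nu_rg$ in two ways we find $\ell(\gamma_r)=\ell(\gamma_t)$. So the sum $L(x):=\sum_i(1+\ell(\gamma_{r_i}))$ is invariant under braid moves, and depends only on $x$. It increases along each cover by its weight. The theorem now follows from Propositions \ref{covers} and \ref{multN} and Theorem \ref{homotopy}.
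\end{proof}

\section{Block permutations and Bruhat order}

Let $W=S_n$. The orbits of $W_I$ on $[n]$ are intervals $A_1<\cdots<A_k$, which we call \emph{blocks}. The sequence $(a_1,\ldots,a_k)$ of their sizes is the \emph{type} of $I$. The set $X_I$ consists of the permutations in which every block is an increasing factor, so we write its elements as words in the blocks. Wachs permutations correspond to the types $(2,\ldots,2)$ and $(2,\ldots,2,1)$.

For $x\in X_I$ and a block $A$, let $\lambda_A(x)$ and $\eta_A(x)$ be the numbers of smaller and of larger letters, respectively, to the left of $A$ in $x$. For integers $\alpha,\beta\geq0$ with $\alpha+\beta<a$, define $\omega_{\alpha,\beta}\in S_a$ by
\[
\omega_{\alpha,\beta}:=a,\,a-1,\ldots,a-\beta+1,\quad\alpha+1,\,\alpha+2,\ldots,a-\beta,\quad\alpha,\,\alpha-1,\ldots,1 .
\]
For all other integers $\alpha,\beta$ let $\omega_{\alpha,\beta}$ be the longest element $w_0$ of $S_a$. If $\alpha,\beta\geq 0$, the length of $\omega_{\alpha,\beta}$ is $f(a,\alpha+\beta)$, where $f(a,t):=\binom a2-\binom{(a-t)_+}2$, and
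\begin{equation}\label{romega}
r_{\omega_{\alpha,\beta}}(i,j)=\max\big(0,\ i+j-a,\ \min(i-\beta,j-\alpha)\big).
\end{equation}

\begin{pro}\label{multA}
Let $x\leq y$ in $X_I$. The component of $\gamma(x,y)$ on a block $A$ is $\omega_{\alpha,\beta}$, where $\alpha:=\lambda_A(x)-\lambda_A(y)$ and $\beta:=\eta_A(y)-\eta_A(x)$. Moreover $X_I$ is multiplicative.
\end{pro}
\begin{proof}
Let $A=\{q+1,\ldots,q+a\}$ occupy the positions $p+1,\ldots,p+a$ in $x$. In $y$ it is shifted to the right by $d:=\beta-\alpha$. For $\sigma\in W_I$ we have
\[
r_{\sigma x}(p+i,q+j)=\lambda_A(x)+r_{\sigma_A}(i,j)\qquad(0\leq i,j\leq a),
\]
where $\sigma_A$ is the component of $\sigma$ on $A$. Outside these squares $r_{\sigma x}=r_x$. So $\sigma x\leq y$ if and only if, for every block,
\begin{equation}\label{square}
\lambda_A(x)+r_{\sigma_A}(i,j)\geq r_y(p+i,q+j)\qquad(0\leq i,j\leq a).
\end{equation}
If $i\leq d$, the right side equals $r_y(p+i,q)\leq\lambda_A(x)$. If $i\geq d+a$, it equals $r_y(p+i,q+a)-(a-j)\leq\lambda_A(x)+i+j-a$. In both cases \eqref{square} holds for every $\sigma_A$. This proves the formula when $|d|\geq a$, since then $\omega_{\alpha,\beta}=w_0$.

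Let $|d|<a$. For $d\leq i\leq d+a$ the right side of \eqref{square} is $\lambda_A(y)+\min(i-d,j)$. The cases $j=0$ and $j=a$, which hold because $x\leq y$, give $\alpha\geq0$ and $\beta\geq0$. For these $i$ the condition reads $r_{\sigma_A}(i,j)\geq\min(i-\beta,j-\alpha)$. This inequality is automatic for the other $i$. By \eqref{romega}, condition \eqref{square} therefore says that $\sigma_A\leq\omega_{\alpha,\beta}$.

Now let $\alpha,\beta\geq0$. Demazure multiplication on the right by $\omega_{0,1}=s_{a-1}\cdots s_1$ moves the largest letter of the increasing middle run of $\omega_{\alpha,\beta}$ to the front of that run. Multiplication by $\omega_{1,0}=s_1\cdots s_{a-1}$ moves its smallest letter to the end. Hence
\[
\omega_{\alpha,\beta}*\omega_{\alpha',\beta'}=\omega_{\alpha+\alpha',\beta+\beta'}
\]
for nonnegative parameters. Since the parameters add along $x\leq y\leq z$, this gives multiplicativity on $A$ when they are all nonnegative. If one of them is negative, then $\gamma(y,z)*\gamma(x,y)$ has component $w_0$ on $A$. So does $\gamma(x,z)$, which lies above it.
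\end{proof}

An \emph{elementary move} replaces a factor $AB$ by $BA$, where $A<B$ are blocks of sizes $a$ and $b$. It is a cover of $X_I$, of weight
\[
\wt(a,b):=1+f(a,b)+f(b,a)=ab-\min(a,b)+1 .
\]
Every element of $X_I$ is reached from $e$ by elementary moves. So the only candidate for the function of Proposition \ref{covers} is
\[
L(x):=\sum\wt(a_i,a_j),
\]
where the sum is over the pairs $i<j$ such that $A_j$ precedes $A_i$ in $x$. We call a cover of $X_I$ \emph{good} if $L$ increases along it by its weight. Thus $\W(S_n,I)$ is graded if and only if all covers are good.

\begin{lem}\label{small}
\begin{enumerate}
\item If the type is $(a,b,c)$ with $c>\max(a,b)$, then $\W(S_n,I)$ is not graded.
\item If the type is $(a,b,a)$ with $b<a$, then $\W(S_n,I)$ is graded and $X_I$ is isomorphic to the Bruhat order of $S_3$.
\item If the type is $(a,b,a,a)$ with $b<a$, then $\W(S_n,I)$ is not graded.
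\end{enumerate}
\end{lem}
\begin{proof}
Consider blocks $A<B<C$ of sizes $a,b,c$, with $c\geq b$. Split $C=C'C''$ with $|C''|=b$. Then $BAC\leq C'BAC''\leq CAB$. Looking at first and last letters, $BAC$ and $ACB$ are incomparable, and so are $BCA$ and $CAB$. Hence $BAC\lhd CAB$. By Proposition \ref{multA} the weight of this cover is
\[
1+f(a,c-b)+\tbinom b2+f(c,a+b)=1+ac+bc-ab-\min(c,a+b).
\]
The increase of $L$ is $\wt(a,c)+\wt(b,c)-\wt(a,b)$. So the cover is good if and only if
\[
\min(c,a+b)=\min(a,c)+b-\min(a,b).
\]
If $c>\max(a,b)$, the right side is $\max(a,b)$ and the left side is larger. This proves 1. If $c=a>b$ the equality holds. Conjugating by $w_0$, we see that $ACB\lhd BCA$ is then a good cover too. All other covers are elementary moves, and 2 follows.

For 3, let $A<B<C<D$ be the blocks, $x:=BADC$ and $y:=CDAB$. Proposition \ref{multA} for the type $(a+b,2a)$ gives $\gamma(e,y)=(w_0,\omega_{a+b,0})$. Since $DC\leq\omega_{a,0}\leq\omega_{a+b,0}$, we have $x<y$. An element of $[x,y]$ in $X_I$ begins and ends with $B$ or $C$, and has between $a$ and $a+b$ letters to the left of $D$. Only $x$ and $y$ qualify, so $x\lhd y$. The components of $\gamma(x,y)$ are $w_0$ on $A,B,C$ and $\omega_{b,0}$ on $D$. So the weight is $\wt(a,a)+\wt(a,b)-1$, whereas $L(y)-L(x)=\wt(a,a)+\wt(a,b)$.
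\end{proof}

We write $a^m$ for $m$ parts equal to $a$, and we omit parts equal to zero.

\begin{lem}\label{product}
Let the type be $(b,a^m,b')$, with $m\geq1$ and $0\leq b,b'<a$. Then $X_I$ is isomorphic to the product of the Bruhat order of $S_m$ and an order ideal $Z$ of the right weak order of $S_k$. All its covers are good.
\end{lem}
\begin{proof}
Let $G$ and $H$ be the blocks of sizes $b$ and $b'$, and call the other blocks and their letters \emph{large}. The set $I$ is self-opposed in $W_K:=S_b\times S_{am}\times S_{b'}$, and $N:=X_I\cap W_K$ is the Coxeter group $S_m$. Let $Z:=X_I\cap{}^KW$ be the set of words whose large blocks are in increasing order. Multiplication is an order preserving bijection $N\times Z\to X_I$, which we write as $x=\bar xz$. The projection to $Z$ is order preserving. We claim that $x\leq y$ also implies $\bar x\leq\bar y$.

Fix $i,j\in[m]$. Let $R_x(t)$ count the letters from the $j$ smallest large blocks among the first $t$ large letters of $x$. Let $l_x,n_x,h_x$ count the letters of $G$, the large letters, and the letters of $H$ among the first $p$ letters of $x$. Choose $p$ so that $n_x=ia$, and use the same $p$ for $y$. From $r_x\geq r_y$ we get $l_x+R_x(n_x)\geq l_y+R_y(n_y)$. Since $R_y(n_x)\leq R_y(n_y)+(n_x-n_y)_+$ and $l_x+n_x+h_x=l_y+n_y+h_y$, we obtain
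\begin{equation}\label{slack}
R_y(ia)-R_x(ia)\leq l_x-l_y+(n_x-n_y)_+=\max(l_x-l_y,\,h_y-h_x)<a .
\end{equation}
The left side is a multiple of $a$, so it is at most $0$. These inequalities say that $\bar x\leq\bar y$ in $S_m$. By Proposition \ref{multN} the claim follows.

If $b=0$ or $b'=0$, then $Z$ is a chain of elementary moves. Otherwise, for $z\in Z$, let $i$ and $j$ be the numbers of large blocks before $G$ and before $H$. Let $\epsilon=1$ if $H$ precedes $G$, and $\epsilon=0$ if not. If $z\leq z'$, the positions of $1$ and $n$ give
\[
ia+\epsilon b'\leq i'a+\epsilon'b',\qquad ja+(1-\epsilon)b\geq j'a+(1-\epsilon')b .
\]
So $i\leq i'$ and $j\geq j'$. If $\epsilon=1$ and $\epsilon'=0$, then $j\leq i\leq i'\leq j'\leq j$, contradicting the first inequality. Hence every pair of blocks inverted in $z$ is inverted in $z'$. Conversely, weak order covers of words in the blocks are elementary moves. So $Z$ carries the right weak order, in which it is an order ideal.

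A cover of $X_I$ that changes the $Z$-coordinate is an elementary move, and is good. By \eqref{cancel} and the proof of Theorem \ref{mainN}, a cover $\bar xz\lhd\bar yz$ has weight $\wt(a,a)$. It increases the number of inverted pairs of large blocks by one, while the other terms of $L$ depend only on $z$. So it is good too.
\end{proof}

The classification in type $A$ now follows.

\begin{thm}\label{mainA}
The poset $\W(S_n,I)$ is graded if and only if the type of $I$ is
\[
(b,a^m,b')\ \text{ with } m\geq1,\ 0\leq b,b'<a,\qquad\text{or}\qquad(a,b,a)\ \text{ with } 0<b<a .
\]
In these cases it is spherical, and the rank of $\sigma x$ is $\ell(\sigma)+L(x)$.
\end{thm}
\begin{proof}
For the listed types all covers are good and $X_I$ is spherical, by Lemmas \ref{small} and \ref{product} and (T2). So Proposition \ref{covers} and Theorem \ref{homotopy} apply.

Conversely, assume that $\W(S_n,I)$ is graded. Choose some of the blocks, and consider the elements that end with all the other letters in increasing order. They form an interval, isomorphic to the poset whose type is the chosen subsequence. Also, conjugation by $w_0$ reverses the type. Hence no subsequence of the type, read in either direction, is as in part 1 or part 3 of Lemma \ref{small}.

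Let $a$ be the largest size, and call a block small if its size is less than $a$. By part 1, a block of size $a$ has at most one small block on each side. So there are at most two small blocks, and if there are two they are the first and the last. If there is exactly one, and it is neither first nor last, then $k=3$ by part 3.
\end{proof}

For example, $\W(S_4,\{s_3\})$ is not graded. The bound on the M\"obius function does not extend to all $I$ either.

\begin{pro}\label{unbounded}
For every $d\geq1$ there are $n$ and $I$ such that the normalizer of $W_I$ in $S_n$ has an open interval homotopy equivalent to $d$ points. The M\"obius function of this interval is $d-1$. The same is true for $\W(S_n,I)$, for suitable $n$ and $I$.
\end{pro}
\begin{proof}
Let $c_i:=d+i$ for $i\in[d]$, and $c_0:=2d+1$. Take the type $(c_0,c_1,\ldots,c_d,c_d,\ldots,c_1,c_0)$. The normalizer is $W_IN$, where $N\subseteq X_I$ is generated by the commuting involutions $t_0,\ldots,t_d$, and $t_i$ exchanges the two blocks of size $c_i$.

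The number of letters greater than $n/2$ in the first $n/2$ positions is order preserving. It equals $\sum_{i\in T}c_i$ for $\prod_{i\in T}t_i$. Any two of the $c_i$ have sum greater than $c_0$, so $[e,t_0]\cap N\subseteq\{e,t_0,\ldots,t_d\}$. The same statistic shows that $t_j\nleq t_i$ for $1\leq i<j$. Also $t_i\nleq t_j$, because $t_i$ is not in the smallest standard parabolic subgroup containing $t_j$.

Let $i\in[d]$. For $c_0\leq p,q\leq n-c_0$ we have
\[
r_{t_i}(p,q)\geq\min(p,q)-c_i>\min(p,q)-c_0=r_{t_0}(p,q),
\]
and elsewhere $r_{t_i}(p,q)=\min(p,q)$. So $t_i<t_0$. Thus the interval $(e,t_0)$ of $N$ is an antichain with $d$ elements. By Proposition \ref{multA} and Theorem \ref{homotopy}, it is homotopy equivalent to the interval $(\gamma(e,t_0),t_0)$ of the normalizer.

For the last statement, add $2d+1$ new smallest letters, each forming a block. Insert them in increasing order between consecutive blocks of $e$ and of $t_0$, obtaining $x$ and $y$. Every element of $[x,y]$ in the new set $X_I$ has these letters in the same positions. No gap between them can hold two of the old blocks. So $[x,y]$ is isomorphic to the interval $[e,t_0]$ of $N$, and we apply Theorem \ref{homotopy} again.
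\end{proof}

\section{Signed block permutations and Bruhat order}

Let $W=B_n$, viewed as the group of permutations of $[\pm n]$ that commute with negation. Its Bruhat order is induced from the symmetric group $S_{\pm n}$ \cite[Corollary 8.1.9]{BB}. So is its Demazure product, as one checks on the generators.

The orbits of $W_I$ on $[\pm n]$ are the blocks
\[
\bar A_k<\cdots<\bar A_1<C<A_1<\cdots<A_k,
\]
where $\bar A_i=-A_i$ and $C=[\pm c]$ is possibly empty. We call $(c;a_1,\ldots,a_k)$, with $a_i:=|A_i|$, the \emph{type} of $I$. The set $X_I$ consists of the block permutations of \S 5 that lie in $B_n$. We write such an element by listing the blocks to the left of the central block $C$, and call this word its \emph{left half}. The number of positive letters in the left half is order preserving. If the left half of $x$ is at most that of $y$ letter by letter, then $x\leq y$.

For $x\leq y$ in $X_I$, the element $\gamma(x,y)$ computed in $S_{\pm n}$ commutes with negation, because it is a unique maximum. So it coincides with the one computed in $B_n$. Hence $X_I$ is multiplicative, and Proposition \ref{multA} gives $\gamma(x,y)$. Its component on $C$ is $\omega_{t,t}$, where $t$ is the increase in the number of positive letters of the left half. This element changes the sign of the $\min(t,c)$ largest letters of $C$, so its length in $B_c$ is
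\[
\kappa(t):=c^2-(c-t)_+^2 .
\]

There are now two kinds of elementary moves, and both are covers. The first exchanges two adjacent blocks of the left half as before, and has weight $\wt(a,b)$. The second changes the last block of the left half from $\bar A$ to $A$. If $|A|=a$, it has weight $\wt(a):=1+\binom a2+\kappa(a)$.

\begin{lem}\label{two}
Let the type be $(c;a,b)$ with $a<b$. Then $X_I$ is isomorphic to the Bruhat order of $B_2$, and $\W(B_n,I)$ is graded if and only if $b=2c$.
\end{lem}
\begin{proof}
Let $A<B$ be the positive blocks. Elementary moves give the two chains
\begin{align*}
&\bar B\bar A\lhd\bar BA\lhd A\bar B\lhd AB\lhd BA, &&\text{with weights }\wt(a),\ \wt(a,b),\ \wt(b),\ \wt(a,b),\\
&\bar B\bar A\lhd\bar A\bar B\lhd\bar AB\lhd B\bar A\lhd BA, &&\text{with weights }\wt(a,b),\ \wt(b),\ \wt(a,b),\ \wt(a).
\end{align*}
They contain all of $X_I$, and their weights determine $L$. Distinct elements at the same height are incomparable, as their first letters and their numbers of positive letters show. Comparing letter by letter we find
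\[
\bar A\bar B<A\bar B,\qquad\bar AB<AB,\qquad\bar BA<\bar AB,\qquad A\bar B<B\bar A .
\]
This proves the first statement.

The first two of these four covers have weight $\wt(a)$, which is the increase of $L$. The last two have weight $1+\binom a2+\binom b2+\kappa(b-a)$, while $L$ increases by $\wt(a,b)+\wt(b)-\wt(a)$. These numbers agree if and only if
\[
\kappa(a)+\kappa(b-a)-\kappa(b)=a(b-a).
\]
As a function of the real variable $c\geq0$, the left side has derivative $2\min(c,a,b-a,b-c)$ on $[0,b]$, and is constant afterwards. It equals $a(b-a)$ at $c=b/2$, and hence nowhere else.
\end{proof}

\begin{lem}\label{wall}
If $\W(B_n,I)$ is graded then $a_1=\cdots=a_{k-1}$.
\end{lem}
\begin{proof}
Suppose that $A<B$ are blocks of different sizes among $A_1,\ldots,A_{k-1}$. Let $D:=A_k$, and let $U$ be a fixed word in the other positive blocks. Every element of the interval $[U\bar BD\bar A,\,UBDA]$ of $X_I$ begins with $U$ and has $D$ in the same position. As $|A|\neq|B|$, it differs from the endpoints only in the signs of $A$ and $B$. So this interval contains a cover
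\[
x=U\bar BDE\ \lhd\ y=UBDE',\qquad E,E'\in\{A,\bar A\}.
\]
Let $x_0:=UD\bar BE$ and $y_0:=UDBE'$. They are obtained from $x$ and $y$ by elementary moves of equal weight, so $L(y_0)-L(x_0)=L(y)-L(x)$. By cancellation with $W_K=B_{n-a_k}\times S_{a_k}$, as in \eqref{cancel}, we have $x_0<y_0$ and $\gamma(x_0,y_0)=\gamma(x,y)$. Hence $x_0\lhd y_0$ by \eqref{tight}.

However $x_0<UDE\bar B<y_0$. The first inequality is an elementary move. If $|A|<|B|$, the second holds letter by letter. If $|A|>|B|$, counting positive letters in $x$ and $y$ excludes $(E,E')=(A,\bar A)$. Then $E\bar B<EB<BE\leq BE'$. This is a contradiction.
\end{proof}

We can now give the classification in type $B$.

\begin{thm}\label{mainB}
Let $I$ have type $(c;a_1,\ldots,a_k)$. The poset $\W(B_n,I)$ is graded if and only if one of the following holds:
\begin{enumerate}
\item $k\leq1$, or $a_1=\cdots=a_{k-1}\geq a_k$;
\item $k=2$ and $a_2=2c$.
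\end{enumerate}
In these cases it is spherical, and the rank of $\sigma x$ is $\ell(\sigma)$ plus the total weight of any sequence of elementary moves from $e$ to $x$.
\end{thm}
\begin{proof}
If all the $a_i$ are equal, then $I$ is self-opposed and Theorem \ref{mainN} applies.

Let the type be $(c;a^m,b)$ with $m\geq1$ and $0<b<a$. Then $I$ is self-opposed in $W_K:=B_{n-b}\times S_b$, and $N:=X_I\cap W_K$ is the Coxeter group $B_m$. An element of $Z:=X_I\cap{}^KW$ is determined by the position of $A_k$. So $Z$ is a chain of $2m+1$ elementary moves.

As in Lemma \ref{product}, the bijection $N\times Z\to X_I$ is an isomorphism. Indeed, apply the estimate \eqref{slack} with $G=\bar A_k$ and $H=A_k$, all other letters being large. Take both the number of large letters and the threshold on their values at the end of a block. The block $C$ contributes equally to $R_x$ and $R_y$, so their difference is again a multiple of $a$ that is less than $a$. Hence $x\leq y$ implies $\bar x\leq\bar y$ in $S_{\pm m}$, and so in $B_m$.

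By \eqref{cancel}, the weight of $\bar xz\lhd\bar yz$ is that of $\bar x\lhd\bar y$. The weight of $\bar xz\lhd\bar xz'$ is $\wt(b)$ for the middle step of $Z$ and $\wt(a,b)$ for the other steps, whatever $\bar x$ is. So we can take $L(\bar xz)$ to be the rank of $\bar x$ given by Theorem \ref{mainN}, plus the total weight of the chain from $e$ to $z$. Thus $\W(B_n,I)$ is graded. It is spherical by (T2) and Theorem \ref{homotopy}.

For $k=2$ the remaining types are settled by Lemma \ref{two} and Theorem \ref{homotopy}.

Finally let $k\geq3$ and let $\W(B_n,I)$ be graded. By Lemma \ref{wall}, $a_1=\cdots=a_{k-1}$. The elements that permute $\{c+1,\ldots,n\}$ and fix $C$ pointwise form an interval, isomorphic to the poset of type $(a_1,\ldots,a_k)$ of \S 5. So $a_k\leq a_1$ by Theorem \ref{mainA}.
\end{proof}

We now specialize to $\W(S_n)$ and $\W(B_n)$. Let $m:=\lfloor n/2\rfloor$, and use the complete notation for signed permutations. For a Wachs or signed Wachs permutation $u$, let $\bar u$ be the element of $S_m$ or $B_m$ that records the order of the pairs. Let $T(u)$ be the set of $i\in[m]$ such that $2i$ precedes $2i-1$ in $u$.

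For two such permutations $u,v$, let $M(u,v)$ be the set of $i\in[m]$ such that the pair $\{2i-1,2i\}$ has a different position, or a different number of smaller letters to its left, in $u$ and in $v$. Put $\delta(u,v):=(u^{-1}(n)-v^{-1}(n))/2$ if $n$ is odd, and $\delta(u,v):=0$ if $n$ is even.

\begin{cor}\label{wachs}
Let $u,v$ both lie in $\W(S_n)$ or both in $\W(B_n)$. Then $u\leq v$ if and only if
\[
\bar u\leq\bar v,\qquad\delta(u,v)\geq0,\qquad T(u)\setminus T(v)\subseteq M(u,v).
\]
Let $u<v$ and
\[
p:=|T(v)\setminus T(u)|+\ell(\bar v)-\ell(\bar u)+\delta(u,v).
\]
If $T(u)\setminus T(v)=M(u,v)$ and $\delta(u,v)\leq1$, then $(u,v)$ is homotopy equivalent to a sphere of dimension $p-2$, and $\mu(u,v)=(-1)^p$. Otherwise $(u,v)$ is contractible and $\mu(u,v)=0$. In particular, Conjectures 6.1 and 6.2 of \cite{BS} hold.
\end{cor}
\begin{proof}
Write $u=\sigma x$ and $v=\tau y$. The group $W_I$ is the Boolean lattice on $[m]$, with union as Demazure product, and $\sigma=T(u)$, $\tau=T(v)$. By Proposition \ref{multA}, $\gamma(x,y)=M(u,v)$. We have seen that $X_I$ is the product of $S_m$ or $B_m$ and a chain, in which $\delta$ measures the distance. So the first statement is Lemma \ref{order}.

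The set $Q_\gamma$ consists of the subsets disjoint from $M(u,v)$. Hence the pair $u,v$ is full exactly when $T(u)\setminus T(v)=M(u,v)$, and then $d(u,v)=|T(v)\setminus T(u)|$. An open interval of length at least $2$ in a chain is contractible. The result follows from (T2) and Theorem \ref{homotopy}.
\end{proof}

For example, the interval from $21435$ to $34512$ in $\W(S_5)$ has length $3$, but its interior is homotopy equivalent to two points. So these posets are not shellable in general.

\begin{rmk}
The order criterion in Theorem 3.13 of the arXiv version of \cite{BS} is stated in terms of the positions where $\bar u$ and $\bar v$ agree. It needs the correction given by Corollary \ref{wachs}. Indeed $124356<563412$, although the middle pair has the same position in both permutations and is inverted only in the first. None of our proofs uses results from \cite{BS}.
\end{rmk}

\section{Left weak order and convex hulls}

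The next two results prove Conjectures 6.3 and 6.4, and answer Problem 1, of \cite{BS}.

\begin{pro}
The convex hulls of $\W(S_{2m})$ and $\W(B_{2m})$ in $\mathbb R^{2m}$ are simple polytopes.
\end{pro}
\begin{proof}
Use the coordinates $v(2i-1)+v(2i)$ and $v(2i)-v(2i-1)$, for $i\in[m]$. Each of the two sets becomes the product of $\{1,-1\}^m$ and the orbit of $(3,7,\ldots,4m-1)$ under $S_m$ or $B_m$. Its convex hull is the product of a cube and a permutohedron of type $A$ or $B$, and both factors are simple.
\end{proof}

\begin{pro}
The set $\W(S_{2m+1})$ is a lattice under left weak order.
\end{pro}
\begin{proof}
We pass to inverses. They are ordered by inclusion of the sets
\[
\Inv(w):=\{(p,q):p<q,\ q\text{ precedes }p\text{ in }w\}.
\]
The set of inverses is the union of sets $Y_1,\ldots,Y_{m+1}$. Here $Y_j$ consists of the words that end in $2j-1$ and in which each of the \emph{$j$-classes}
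\[
\{1,2\},\ldots,\{2j-3,2j-2\},\{2j-1\},\{2j,2j+1\},\ldots,\{2m,2m+1\}
\]
occupies consecutive positions. The poset is finite and has a minimum, so it is enough to construct joins.

Let $u\in Y_i$ and $u'\in Y_{i'}$, with $i\leq i'$. Let $j\leq i$ be maximal such that $2j-1$ comes after all smaller letters in both $u$ and $u'$. Let $E$ consist of:
\begin{itemize}
\item the inversions of $u$ and $u'$;
\item all pairs in $P\times Q$, whenever $P<Q$ are $j$-classes and $P\times Q$ contains an inversion of $u$ or $u'$;
\item all pairs $(2j-1,q)$ with $q>2j-1$.
\end{itemize}
If $(p,q)\in E$ and $p<t<q$, then $(p,t)\in E$ or $(t,q)\in E$. As is well known, the transitive closure of a set with this property is the inversion set of a permutation $z$. This closure contains $P\times Q$ as soon as it meets it, and contains no pair $(p,2j-1)$. So $z\in Y_j$, and $z$ is an upper bound of $u$ and $u'$.

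Let $v\in Y_{j'}$ be any upper bound. We must show that $E\subseteq\Inv(v)$. We have $j'\leq i$, since otherwise $(2i-1,2j'-1)\in\Inv(u)\setminus\Inv(v)$. The letter $2j'-1$ comes after all smaller letters in $v$, hence in $u$ and $u'$. So $j'\leq j$. Thus the $j$-classes below $2j-1$ are consecutive in $u$ and $u'$, and those above it are consecutive in $v$. It follows that the pairs of the second kind lie in $\Inv(v)$.

Since $2t-2$ and $2t-1$ are adjacent in $v$ for $t>j$, it remains to show that $2t-1$ precedes $2j-1$ in $v$ for all $t>j$. We use induction on $t$. There is $t'<t$ such that $2t-1$ precedes $2t'-1$ in some $w\in\{u,u'\}$. For $t\leq i$ this follows from the maximality of $j$, and for $t>i$ we take $t'=i$ and $w=u$. If $t'\leq j$, then $2t-1$ precedes $2j-1$ in $w$, and hence in $v$. If $t'>j$, then $2t-1$ precedes $2t'-1$ in $v$, and the induction hypothesis applies.
\end{proof}

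\section{Open problems}

We have proved that $X_I$ is multiplicative when $I$ is self-opposed, and for all $I$ in types $A$ and $B$. We do not know whether this holds in general.

\begin{prob}
Is $X_I$ multiplicative for every Coxeter system $(W,S)$ and every $I\subseteq S$?
\end{prob}

Outside types $A$ and $B$, Theorem \ref{mainN} gives only a sufficient condition for gradedness.

\begin{prob}
For which $I$ is $\W(W,I)$ graded when $W$ is of type $D$, exceptional, or affine? Is $\W(W,I)$ spherical whenever it is graded?
\end{prob}

\begin{thebibliography}{99}
\bibitem{Bj} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.
\bibitem{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.
\bibitem{BW} A. Bj\"orner, M. Wachs, Generalized quotients in Coxeter groups, \emph{Trans. Amer. Math. Soc.} 308 (1988), 1--37.
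\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.
\bibitem{BS0} F. Brenti, P. Sentinelli, Odd and even major indices and one-dimensional characters for classical Weyl groups, \emph{Ann. Comb.} 24 (2020), 809--835.
\bibitem{BS} F. Brenti, P. Sentinelli, Wachs permutations, Bruhat order and weak order, arXiv:2212.04932. Statement numbers refer to this version.
\bibitem{BH} B. Brink, R. B. Howlett, Normalizers of parabolic subgroups in Coxeter groups, \emph{Invent. Math.} 136 (1999), 323--351.
\bibitem{Deo} V. V. Deodhar, On the root system of a Coxeter group, \emph{Comm. Algebra} 10 (1982), 611--630.
\bibitem{DG} M. Dyer, H. Gimenez, Root systems, Tits cones and imaginary cones of Brink--Howlett groupoids, arXiv:2606.12937.
\bibitem{He} X. He, A subalgebra of 0-Hecke algebra, \emph{J. Algebra} 322 (2009), 4030--4039.
\bibitem{How} R. B. Howlett, Normalizers of parabolic subgroups of reflection groups, \emph{J. London Math. Soc.} 21 (1980), 62--80.
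\bibitem{Hul} A. Hultman, Fixed points of involutive automorphisms of the Bruhat order, \emph{Adv. Math.} 195 (2005), 283--296.
\bibitem{Lus} G. Lusztig, Coxeter orbits and eigenspaces of Frobenius, \emph{Invent. Math.} 38 (1976), 101--159.
\bibitem{Mar} M. Marietti, Bruhat intervals and parabolic cosets in arbitrary Coxeter groups, arXiv:2205.07733.
\bibitem{OR} S. Oh, E. Richmond, The parabolic coset structure of Bruhat intervals in Coxeter groups, arXiv:2204.11959.
\bibitem{Wachs} M. Wachs, An involution for signed Eulerian numbers, \emph{Discrete Math.} 99 (1992), 59--62.
\bibitem{Wal} J. W. Walker, Canonical homeomorphisms of posets, \emph{European J. Combin.} 9 (1988), 97--107.
\end{thebibliography}

\end{document}
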